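\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{Completing a Doubling Metric with Two Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta and Talwar proved that every finite metric of doubling dimension $k$ is approximated within a factor $1+\eps$ by a graph on the same points that has doubling dimension $O(k\log\eps^{-1})$ even when its edges are filled in as segments. We give a short, self-contained proof. The graph is built in one greedy pass, from the longest distance to the shortest, and each endpoint of a new edge goes to the less crowded of two candidate points. A halving inequality replaces the net hierarchy, the bounded-degree spanner theorem and the analysis of rerouted edges used before.
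\end{abstract}

\section{Introduction}

Write $B(x,r)=\{y:d(x,y)<r\}$. The \emph{doubling dimension} $\dim$ of a metric space is the least $k$ such that every ball of radius $2r$ can be covered by at most $2^k$ balls of radius $r$. For a finite connected graph $H$ with edge lengths, $d_H$ denotes the shortest-path metric. The \emph{convex closure} $\conv(H)$ is obtained by replacing each edge $e$ with a segment of its length $|e|$, and measuring distances along shortest paths. It contains every subdivision of $H$.

The convex closure can have much larger dimension than the vertex set. For the star with edge lengths $2,4,\dots,2^n$, the vertex set has dimension $O(1)$ and the convex closure has dimension $\Omega(\log n)$. The main theorem of Gupta and Talwar \cite[Theorem~1]{GT} says that a small distortion removes this problem. We prove it with explicit constants.

\begin{theorem}
Let $(V,d)$ be a metric space with $n\ge2$ points and doubling dimension $k$, and let $0<\eps\le\frac12$. In polynomial time one can find a graph $H$ with edge lengths, on the same vertex set $V$, such that
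\[
d\le d_H\le(1+\eps)\,d,\qquad
\dim(V,d_H)\le 8k,\qquad
\dim\conv(H)\le 4k\log_2\frac{480}{\eps}+3 .
\]
\end{theorem}

A closest pair of points shows that $k\ge1$, so the last bound is $O(k\log\eps^{-1})$. To obtain the statement in \cite{GT}, take $d=d_G$ for the input graph $G$. (Vertices at distance zero can be identified first, and reattached by edges of length zero.) The dependence on $\eps$ is optimal up to a constant factor \cite{GT}. We do not treat the separate theorem of \cite{GT} on trees.

\paragraph{Previous proofs.}
The difficulty is to find a $(1+\eps)$-spanner in which no small set touches many long edges. Bounded degree is not enough. The usual greedy spanner also fails: on the star above it returns the star.

Gupta and Talwar use the spanner of Chan, Gupta, Maggs and Zhou \cite{CGMZ}. One builds a hierarchy of nets, joins nearby net points at each level, orients the edges, and makes each vertex donate incoming edges to neighbours from lower levels. They quote the stretch and degree bounds from \cite{CGMZ}. They then count long edges by distinguishing three types of edges and, for donated edges, two ranges of levels.

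Le and Than \cite[Section~5]{LT} prove essentially the same long-edge bound, which they call \emph{lankiness}. They analyse the same spanner, with its nets, orientation and rerouting. These are the simplest previous proofs that we know of. Other bounded-degree spanners for doubling metrics, such as those of \cite{GR,CLNS}, are also built on net hierarchies.

\paragraph{What is new.}
The new ingredients are the two-choice rule of Section~\ref{sec:alg}, applied in longest-first order, and its analysis in Lemma~\ref{lem:long}. Together they replace both the construction of \cite{CGMZ} and the long-edge analyses of \cite{GT,LT}. There are no nets, trees or orientations, and no edge is changed after it is added. The proof quotes no result. Its only tools are the triangle inequality and the definition of doubling dimension.

\paragraph{What is borrowed.}
Our test for skipping a pair is essentially that of Gao and Zhou \cite{GZ}, which relaxes the gap-greedy rule of Arya and Smid \cite{AS}. With this test alone, \cite{GZ} obtains a degree bound logarithmic in the aspect ratio. Lemma~\ref{lem:stretch} is the standard induction for well-separated pairs \cite{CK}. The reduction to counting long edges, which we reprove in Lemma~\ref{lem:cover}, is from \cite{GT}. Spreading edges over nearby points is a familiar idea \cite{CGMZ,GR,CLNS}. Taking the less loaded of two options recalls balanced allocations \cite{ABKU}, although nothing here is random.

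\section{The construction}\label{sec:alg}

Put $\delta=\eps/10\le 1/20$. A set \emph{touches} an edge if it contains an endpoint of the edge. Every edge $ab$ that we add has length $d(a,b)$.

\begin{quote}
Start with no edges. Go through the pairs $\{u,v\}$ of distinct points in nonincreasing order of $\ell=d(u,v)$. Skip the pair if some existing edge $ab$ satisfies
\begin{equation}\label{eq:skip}
d(u,a)\le2\delta\ell\quad\text{and}\quad d(v,b)\le2\delta\ell .
\end{equation}
Otherwise add the edge $u'v'$, where $u'$ is obtained from $u$ by the following rule, and $v'$ from $v$ in the same way.

\textbf{Two-choice rule.} Among the points at distance at most $\delta\ell$ from $u$, let $u^*$ be farthest from $u$, and put $t=d(u,u^*)$. Of the two disjoint balls $B(u,t/2)$ and $B(u^*,t/2)$, take the one that touches fewer existing edges. Let $u'$ be its centre.
\end{quote}
Ties are broken arbitrarily, and if $t=0$ then $u'=u$. Let $H$ be the final graph. Each pair needs $O(1)$ scans of the points and edges, so the algorithm takes $O(n^4)$ operations. It does not need to know $k$.

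We call $\ell$ the \emph{scale} of the edge $e=u'v'$. Since $d(u,u')\le\delta\ell$ and $d(v,v')\le\delta\ell$,
\begin{equation}\label{eq:scale}
\ell/2\le|e|\le2\ell .
\end{equation}

\section{The proof}

Diameters always refer to $d$. We use the doubling hypothesis in the following form, for $0<r\le R$:
\begin{equation}\label{eq:cells}
\text{a set of diameter $\le R$ splits into at most $(8R/r)^k$ \emph{cells} of diameter $\le r$.}
\end{equation}
Indeed, the set lies in a ball of radius $2R$, and it suffices to halve this radius $\lceil\log_2(4R/r)\rceil$ times.

\begin{lemma}\label{lem:stretch}
For all $u,v\in V$ we have $d(u,v)\le d_H(u,v)\le(1+\eps)\,d(u,v)$.
\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. For the upper bound, use induction on $\ell=d(u,v)$, the case $\ell=0$ being trivial. Whether or not $\{u,v\}$ was skipped, $H$ has an edge $ab$ satisfying \eqref{eq:skip}. Its length is at most $(1+4\delta)\ell$. Since $2\delta\ell<\ell$, the induction hypothesis applies to $u,a$ and to $b,v$. Hence
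\[
d_H(u,v)\le(1+\eps)\,4\delta\ell+(1+4\delta)\ell\le(1+10\delta)\ell=(1+\eps)\ell .\qedhere
\]
\end{proof}

Call an edge $e$ of $H$ \emph{long for} a nonempty set $S\subseteq V$ if $S$ touches $e$ and $|e|>4\diam S$. Such an edge has exactly one endpoint in $S$. Let $L$ be the largest number of edges that are long for one set.

The idea of the next lemma is this. If $S$ has a long edge, then any much longer edge that landed in $S$ had an alternative away from $S$ that was at least as crowded. The two places together are twice as crowded as $S$ was. So such edges account for only about half the load of the most crowded set.

\begin{lemma}\label{lem:long}
$L\le2(12/\delta)^{4k}+2$.
\end{lemma}

\begin{proof}
Fix a set $S$ with $L$ long edges. Let $pq$ be a shortest one, with $p\in S$, and put $\lambda=d(p,q)$. Thus $\diam S<\lambda/4$. Call one of these $L$ edges \emph{huge} if its scale is at least $2\lambda/\delta$, and \emph{moderate} otherwise.

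\medskip\noindent
\emph{There are at most $(12/\delta)^{4k}$ moderate edges.}
By \eqref{eq:scale}, they have scale at least $\lambda/2$ and length at most $4\lambda/\delta$. Their endpoints therefore form a set of diameter at most $9\lambda/\delta$. By \eqref{eq:cells}, this set splits into at most $(12/\delta)^{2k}$ cells of diameter at most $\delta\lambda/2$.

It suffices to show that no two moderate edges join the same pair of cells. Suppose that an edge $ab$ and a later edge $u'v'$ do, with $a$ in the cell of $u'$ and $b$ in the cell of $v'$. Let $u'v'$ come from the pair $\{u,v\}$, at scale $\ell$. Then $d(u,a)$ and $d(v,b)$ are at most $\delta\ell+\delta\lambda/2\le2\delta\ell$. So $\{u,v\}$ would have been skipped, a contradiction.

\medskip\noindent
\emph{There are at most $L/2+1$ huge edges.}
Suppose there are $h\ge1$ of them. Consider the moment just before the last one, $u'v'$ with $u'\in S$, is added. Let $\ell$ be its scale, and let $u,u^*,t$ be as in the rule that chose $u'$.

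First, $t\ge\lambda/2$. Otherwise, going through $u'$, both $d(u,p)$ and $d(u,q)$ are at most
\[
t+\diam S+\lambda<2\lambda\le\delta\ell .
\]
By the choice of $u^*$, both are then at most $t$. This gives $\lambda=d(p,q)\le2t<\lambda$, which is absurd.

Hence $\diam S<t/2$, and $S\subseteq B(u',t/2)$. So the chosen ball touches the $h-1$ earlier huge edges. By the rule, the other ball also touches at least $h-1$ existing edges. The union $T$ of these two disjoint balls has
\[
\diam T\le2t\le2\delta\ell\le\ell/10 .
\]
Because of the order of the pairs, every existing edge has scale at least $\ell$, and hence length at least $\ell/2>4\diam T$. Thus the existing edges touched by the two balls are all long for $T$, and none is touched by both. The definition of $L$ now gives $2(h-1)\le L$.

\medskip\noindent
Adding the two counts gives $L\le(12/\delta)^{4k}+L/2+1$, which proves the lemma.
\end{proof}

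\begin{lemma}\label{lem:cover}
Every ball of radius $2r$ in $\conv(H)$ is covered by at most $256^k(L+1)+3$ balls of radius $r$. In $(V,d_H)$, at most $256^k$ balls suffice.
\end{lemma}

\begin{proof}
Let $z$ be the centre of the ball, and let $U$ be the set of vertices in the ball. Since $d\le d_H$, we have $\diam U\le4r$. By \eqref{eq:cells}, $U$ splits into at most $256^k$ cells of diameter at most $r/8$. Take the following balls of radius $r$ in $\conv(H)$.
\begin{itemize}
\item[(a)] For each cell $S$, one ball centred at a vertex of $S$. By Lemma~\ref{lem:stretch}, it contains every point within distance $r/2$ of $S$, because $(1+\eps)r/8+r/2<r$.
\item[(b)] For each cell $S$ and each edge $e$ long for $S$, one ball covering the points of $e$ whose distance along $e$ from its endpoint in $S$ lies in $[r/2,2r]$.
\item[(c)] If $z$ is interior to an edge, three balls covering the points within distance $2r$ of $z$ along that edge.
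\end{itemize}
The balls (a) are centred in $V$ and cover $U$, which proves the second claim.

For the first claim, let $y$ be at distance less than $2r$ from $z$, and take a shortest path from $z$ to $y$. If the path contains no vertex, then (c) covers $y$. Otherwise its last vertex lies in some cell $S$, and from there it runs a distance $s<2r$ along a single edge $e$. If $s\le r/2$, then (a) covers $y$. If $s>r/2$, then $|e|>r/2\ge4\diam S$, so $e$ is long for $S$ and (b) covers $y$.
\end{proof}

\begin{proof}[Proof of the theorem]
Lemma~\ref{lem:stretch} gives the distortion bound, and Lemma~\ref{lem:cover} gives $\dim(V,d_H)\le8k$. By Lemmas~\ref{lem:long} and~\ref{lem:cover},
\[
2^{\dim\conv(H)}\le256^k\bigl(2(120/\eps)^{4k}+3\bigr)+3\le8\,(480/\eps)^{4k}.\qedhere
\]
\end{proof}

\paragraph{Remark.}
Every edge at a vertex $x$ is long for $\{x\}$, so $H$ has maximum degree at most $L\le\eps^{-O(k)}$. The existence of bounded-degree $(1+\eps)$-spanners in doubling metrics \cite{CGMZ}, which was an input to the original proof, therefore follows from Lemmas~\ref{lem:stretch} and~\ref{lem:long}.

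\end{document}
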